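\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\HPC}{\mathrm{HPC}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tS}{\mathcal{S}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\tV}{\mathcal{V}}
\newcommand{\tX}{\mathcal{X}}
\newcommand{\tY}{\mathcal{Y}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\title{Ultrapowers of HOD\\ and the initial segment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In many models of determinacy, HOD is a fine-structural model with a canonical iteration strategy. Answering a question of Woodin, Goldberg, Sargsyan, and Siskind showed that in $L(\R)$, and under $\AD_\R+V=L(P(\R))+\HPC$, the ultrapower of HOD by an ultrafilter on an ordinal is given by a normal iteration tree on HOD. Their proof traces extenders through the weak tree embeddings that arise in normalizing iteration trees. We give a simpler proof, which needs the statement of the normalization theorem but not its construction. The main step is one induction along a branch, based on the initial segment condition. It covers both contexts, as well as the extension to ultrafilters on surjective images of the reals.
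\end{abstract}

\section{Introduction}

Under determinacy there are two sources of elementary embeddings of $\HOD$. The older one, going back to Solovay and Kunen, is the supply of ultrafilters on ordinals. The other is the work of Steel and Woodin \cite{hodas} and of Steel \cite{mousepairs}, which presents $\HOD|\Theta$ as a premouse and so provides iteration maps. Woodin asked whether the embedding given by the club filter on $\omega_1$ is an iteration map. Goldberg, Sargsyan, and Siskind \cite{GSS} proved that it is, and that the same holds for every ultrafilter on an ordinal, both in $L(\R)$ and under $\AD_\R+V=L(P(\R))+\HPC$. In the second context they also treat ultrafilters on surjective images of $\R$. We reprove these three results as Theorems \ref{main}, \ref{general}, and \ref{LR}.

The starting point of \cite{GSS}, which we keep, is that a direct limit $M_\infty$ of countable mice and its ultrapower $N$ are both normal iterates of each mouse $Q$ in the system. The difficulty is to show that $N$ does not move when it is compared with $M_\infty$. Two arguments for this are given in \cite{GSS}. The first pulls an extender back along a weak tree embedding and uses the closure of a hod mouse under its own strategy. It then identifies the iteration map by Goldberg's uniqueness theorem \cite{uniqueness}. The second uses direct limits of weak tree embeddings to prove a theorem of Schlutzenberg \cite[Lemma 5.2]{Farmer} and Siskind, that a countable direct limit is the least common iterate of its system. An absoluteness argument then transfers this to $M_\infty$.

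We replace both arguments by the following one. Let $\tT$ be a tree on $M_\infty$ with last model $R$, and let $\tX_Q$ be the normal tree from $Q$ to $R$. An extender that has to be removed from $N$ in order to match $R$ is used in \emph{every} $\tX_Q$. But as $Q$ increases, the range of its iteration map exhausts that of $\tT$. By the initial segment condition, the main branch of $\tX_Q$ then picks up each extender on the main branch of $\tT$. This leaves no room for a fixed extender longer than those of $\tT$.

The argument occupies Lemmas \ref{catch} and \ref{escape}. It applies directly to uncountable trees and gives the iteration map along with the tree. We never use weak tree embeddings, the self-iterability of hod mice, or the uniqueness theorem. Like \cite{GSS}, we quote the $\HOD$ analysis and the full normalization theorem. For ultrafilters that are not on ordinals we quote one more fact, about branches of normalizations.

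Lemma \ref{catch} is in the spirit of the hull and definability properties of core model theory \cite{CMIP}, where Schindler \cite{Schindler} proved an analogue of the main theorem. The use of a point in the range of an iteration map to keep extenders from overlapping it also appears in \cite[\S2]{JSS}. Lemmas \ref{hulls} and \ref{cover}, the gluing of trees at cutpoints, and the use of reflection in $L(\R)$ come from \cite{GSS}; we include their proofs.

Section \ref{prelim} lists what we quote. Section \ref{core} treats $M_\infty$, and Sections \ref{ADR} and \ref{secLR} apply the result to $\HOD$.

\section{Preliminaries}\label{prelim}

We work in $\mathrm{ZF}+\AD^+$, which holds in both contexts. Throughout, $U$ is an ultrafilter on a set $I\leq^*\R$ whose ultrapower of the ordinals is wellfounded, and $j=i_U$. Ultrapowers by $U$ use all functions in $V$. Recall that $U$ is countably complete and that \L o\'s's theorem holds for wellordered structures. We call $U$ \emph{nontrivial} if $j$ moves an ordinal. Otherwise $j\res\HOD$ is the identity, which is given by the trivial tree.

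As is implicit in \cite{GSS}, an \emph{ultrafilter on an ordinal} is one on an ordinal below $\Theta$. For these, wellfoundedness is automatic and nontrivial means nonprincipal. They are ordinal definable, by Kunen's theorem, and satisfy $j[\Theta]\subseteq\Theta$, by the Coding Lemma.

\subsection{The HOD analysis}

Our premice are least branch premice \cite{book} or tame ms-indexed pure extender premice \cite{outline}. We write $M|\gamma$ for an initial segment of $M$ and $M||\gamma$ for its passive version. Normal trees are maximal, and use extenders from the sequence with strictly increasing lengths. A tree $\tT$ is \emph{non-dropping} if it has a last model and its main branch does not drop; then $i^\tT$ is its iteration map.

Mouse pairs $(P,\Sigma)$ are as in \cite[\S2.1]{GSS}. We only consider those with scope $\mathrm{HC}$ such that $P\models\ZFC$. The strategy $\Sigma$ has hull condensation and is positional, meaning that the tail strategy $\Sigma_Q$ depends only on the iterate $Q$.

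Let $s$ be a finite stack of normal trees on $P$, of any size. Take a wellordered transitive model of enough set theory, and a countable elementary substructure that includes $P\cup\{P,s\}$. The image of $s$ under the transitive collapse is a \emph{countable hull} of $s$. We say $s$ is \emph{by $\Sigma^+$} if all its countable hulls are by $\Sigma$. By hull condensation, it is enough to check cofinally many. This defines a partial iteration strategy, the same one that is described using weak hulls in \cite{mousepairs,GSS}.

Let $\F$ be the directed set of countable non-dropping iterates of $(P,\Sigma)$. Let $M_\infty=M_\infty(P,\Sigma)$ be its direct limit, with maps $\pi_Q:Q\to M_\infty$. Note that $o(M_\infty)<\Theta$.

\begin{thm}[Steel \cite{mousepairs}, Schlutzenberg \cite{Farmer}]\label{Minfty}
Let $(P,\Sigma)$ be a mouse pair.
\begin{enumerate}
\item $\Sigma^+$ is total on stacks of size less than $\Theta$.
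\item For each $Q\in\F$ there is a non-dropping normal tree $\tS_Q$ on $Q$ by $\Sigma_Q^+$ with last model $M_\infty$ and iteration map $\pi_Q$.
\end{enumerate}
\end{thm}

Clause (1) comes from the supercompactness of $\omega_1$ below $\Theta$, and does not depend on the type of premouse. A tree $\tT$ on $M_\infty$ is \emph{by $\Sigma^+_{M_\infty}$} if $\langle\tS_Q,\tT\rangle$ is by $\Sigma_Q^+$. Positionality, applied to countable hulls, shows that the choice of $Q\in\F$ does not matter.

\begin{thm}[Steel \cite{mousepairs}]\label{hodADR}
Assume $\AD_\R+V=L(P(\R))+\HPC$. There is a least branch premouse $H$ with universe $V_\Theta\cap\HOD$ such that $\HOD=L[H]$, and an ordinal definable sequence $\langle (H_\alpha,\Sigma_\alpha)\mid\alpha<\Omega\rangle$, with the following properties.
\begin{enumerate}
\item The $H_\alpha$ are increasing initial segments of $H$ with union $H$. Each $o(H_\alpha)$ is inaccessible in $\HOD$ and is a strong cutpoint of $H$.
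\item Each $(H_\alpha,\Sigma_\alpha)$ is $(M_\infty,\Sigma^+_{M_\infty})$ for some least branch hod pair.
\item If $\alpha<\beta$, then $\Sigma_\alpha$ and $\Sigma_\beta$ agree on normal trees of length less than $\Theta$ based on $H_\alpha$.
\end{enumerate}
\end{thm}

A normal tree of limit length on $\HOD$ is \emph{by $\Sigma_\HOD$} if each of its proper initial segments is based on some $H_\alpha$ and is by $\Sigma_\alpha$.

\begin{thm}[{Steel--Woodin \cite[\S7]{hodas}}]\label{hodLR}
Assume $\AD+V=L(\R)$. There is a definable ms-indexed premouse $H$ with universe $V_\Theta\cap\HOD$ which has no Woodin cardinals, and whose proper initial segments are countably iterable. Moreover, let $\varphi$ be a true sentence and let $W$ be the least $L_\gamma(\R)$ satisfying $\mathrm{ZF}^-+{}$``$P(P(\R))$ exists''${}+\varphi$. Then $H^W=M_\infty(P,\Sigma)$ for a pure extender pair $(P,\Sigma)$ such that $P$ has no Woodin cardinals.
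\end{thm}

The second assertion is the outcome of the reflection argument of \cite{hodas}, in the form used in \cite{GSS}. The \emph{short tree strategy} for $\HOD$ acts on normal trees based on $H$. It chooses the branch whose Q-structure exists and is countably iterable.

\subsection{Full normalization}

\begin{thm}[Schlutzenberg \cite{Farmer}, Siskind--Steel \cite{fullnorm}]\label{norm}
Let $(P,\Sigma)$ be a mouse pair, and let $\langle\tS,\tT\rangle$ be a stack by $\Sigma^+$ with a last model, where $\tS$ is non-dropping. There is a normal tree $X(\tS,\tT)$ by $\Sigma^+$ with the same last model. It is non-dropping if and only if $\tT$ is, and then its iteration map is $i^\tT\circ i^\tS$.
\end{thm}

For countable stacks this is the full normalization theorem. The general case follows by passing to countable hulls, since $X(\tS,\tT)$ is defined from the stack by an absolute recursion.

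\subsection{Normal trees}

Let $\eps(E)$ be $\lambda(E)$ for least branch premice and $\nu(E)$ for ms-indexed premice. Thus a normal tree applies $F$ to the first model $M_\xi$ such that $\crit(F)<\eps(E_\xi)$. An initial segment $F\res\eta$ is \emph{whole} if its ultrapower map sends $\crit(F)$ to $\eta$.

The following facts are familiar from the proof of the Comparison Lemma; see \cite[\S3]{outline} and \cite[Chapters 2 and 4]{book}. Let $\tT$ be a normal tree with last model $R$. For $\beta$ on its main branch, let $\eps_\beta^\tT$ be the supremum of $\eps(F)$ over the extenders $F$ used on $[0,\beta]_\tT$.

\begin{description}
\item[(T1)] If $E=E_\xi^\tT$, then $R|\lh(E)=M_\xi^\tT||\lh(E)$ and $\lh(E)$ is a cardinal of $R$. If $F$ is used later, then $\eps(E)<\lh(E)\leq\eps(F)$.

\item[(T2)] Suppose $\tT$ is a non-dropping tree on a model $Q$ of $\ZFC$, and $\beta$ is on its main branch. Then $i^\tT_{\beta,\infty}$ is elementary, is the identity on $\eps^\tT_\beta$, is continuous at successor cardinals, and has range
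\[\{i^\tT(f)(a)\mid f\in Q,\ a\in[\eps_\beta^\tT]^{<\omega}\}.\]
If $F$ is the next extender on the branch and $\kappa=\crit(F)$, then $F$ is the extender of length $\eps(F)$ derived from $i^\tT_{\beta,\infty}$. Moreover $i^\tT_{\beta,\infty}(\kappa)\geq\eps(F)$, and $M_\beta^\tT$ and $R$ have the same subsets of $\kappa$.

\item[(T3)] If $F$ is used in $\tT$, then $F\notin R$. By the initial segment condition, every whole proper initial segment of $F$ is in $R$ (in ms-indexing, every proper initial segment is). So compatible extenders used in normal trees with last model $R$ are equal. By induction, the extenders along a non-dropping main branch are determined by $R$ and $i^\tT$. If the main branch drops, its embedding from the last drop onward is the core embedding of $R$, so the extenders on that part of the branch are determined by $R$ alone.

\item[(T4)] Two distinct normal trees with last models, on the same premouse and by the same strategy, agree up to a node at which they use different extenders or just one of them ends. Let $E$ be the shortest extender used at that node. By (T1), the two last models agree below $\lh(E)$, the last model of the tree using $E$ is passive at $\lh(E)$, and the other has $E$ on its sequence. In particular, the last models are distinct.
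\end{description}

\section{Main theorems}

\subsection{Ultrapowers of $M_\infty$}\label{core}

Fix a mouse pair $(P,\Sigma)$ and let $M=M_\infty(P,\Sigma)$. ``For large $Q$'' means for all $Q$ above some element of $\F$. Each element of $M$ belongs to $\ran(\pi_Q)$ for large $Q$.

In the next two lemmas, $\tT$ is a normal tree on $M$ by $\Sigma^+_M$ with last model $R$, and $\tX_Q=X(\tS_Q,\tT)$. So $\tX_Q$ is a normal tree from $Q$ to $R$, and if $\tT$ is non-dropping then $i^{\tX_Q}=i^\tT\circ\pi_Q$.

\begin{lma}\label{catch}
Suppose $\tT$ is non-dropping, $\beta$ is on its main branch, and $x\in\ran(i^\tT_{\beta,\infty})$. Then for large $Q$ there is a node $\alpha$ on the main branch of $\tX_Q$ such that $x\in\ran(i^{\tX_Q}_{\alpha,\infty})$, and either $\alpha=0$, or $\alpha=\zeta+1$ and $E_\zeta^{\tX_Q}$ is used on $[0,\beta]_\tT$.
\end{lma}

\begin{proof}
We use induction on $\beta$. If $\beta=0$, then $\alpha=0$ works for large $Q$. If $\beta$ is a limit, then $x$ is already in the range at an earlier node.

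Assume the lemma at $\beta$, and let $F$ be the next extender on the branch. It suffices to show that for large $Q$, $F$ is used on the main branch of $\tX_Q$. Indeed, each $x$ in the range at the next node has the form $i^\tT(f)(a)$ with $a\in[\eps(F)]^{<\omega}$. Once $f\in\ran(\pi_Q)$, (T2) shows that the node of $\tX_Q$ produced by $F$ works for $x$.

Let $k=i^\tT_{\beta,\infty}$ and $\kappa=\crit(F)$. Take $Q$ large enough that the induction hypothesis applies to $k(\kappa)$. Let $\alpha$ be the last node on the main branch of $\tX_Q$ with $\eps_\alpha^{\tX_Q}\leq\kappa$, and let $h=i^{\tX_Q}_{\alpha,\infty}$. Since $\eps^\tT_\beta\leq\kappa$, the node given by the induction hypothesis is at most $\alpha$, so $k(\kappa)\in\ran(h)$. Since $\ran(k)$ includes $\kappa\cup\ran(i^{\tX_Q})$, (T2) gives $\ran(h)\subseteq\ran(k)$. Hence
\[\tau=k^{-1}\circ h\]
is an elementary embedding with $\kappa\in\ran(\tau)$.

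As $\kappa\notin\ran(h)$, there is a next extender $G$ on the main branch of $\tX_Q$, and its critical point $\mu$ is at most $\kappa$. By the choice of $\alpha$, we have $\kappa<\eps(G)\leq h(\mu)$, and so $\tau(\mu)\geq\kappa$. But $\tau$ is the identity on $\mu$ and has $\kappa$ in its range. Therefore $\tau(\mu)=\kappa$, and
\begin{equation}\label{eq}
\tau(A)=h(A)\cap\kappa\qquad\text{for all }A\in P(\mu)^R.
\end{equation}

Suppose $\mu<\kappa$. By (\ref{eq}), $G\res\kappa$ is the extender derived from $\tau$. It is whole because $\tau(\mu)=\kappa$, so it belongs to $R$ by (T3). Thus $\tau\res(\mu^+)^R\in R$. However, $h=k\circ\tau$ is continuous at $(\mu^+)^R$, and therefore so is $\tau$. So $\tau$ maps $(\mu^+)^R$ cofinally into $(\kappa^+)^R$, contradicting the regularity of $(\kappa^+)^R$ in $R$.

Hence $\mu=\kappa$. Now (\ref{eq}) says that $\tau$ fixes every subset of $\kappa$ in $R$, so $h$ and $k$ agree on these sets. Thus $G$ and $F$ are compatible, and $G=F$ by (T3).
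\end{proof}

\begin{lma}\label{escape}
If $E$ is longer than every extender used in $\tT$, then for large $Q$, $E$ is not used in $\tX_Q$.
\end{lma}

\begin{proof}
Suppose first that the main branch of $\tT$ drops. Then so does that of $\tX_Q$, and by (T3) the two branches use the same extenders from their last drops onward. Every extender used in $\tX_Q$ is at most as long as one of these. So $E$ is not used in any $\tX_Q$.

Now suppose $\tT$ is non-dropping. We may assume that $x=\langle\crit(E),\eps(E)\rangle$ is in $R$. Let $Q$ and $\alpha$ be as in Lemma \ref{catch}, for this $x$ and the last node of $\tT$. Suppose that $E=E_\zeta^{\tX_Q}$. Since $E$ is longer than the extenders of $\tT$, we have $\alpha\leq\zeta$. Let $\alpha'$ be the last node $\leq\zeta$ on the main branch of $\tX_Q$, and let $G$ be the next extender on that branch. The range of $i^{\tX_Q}_{\alpha',\infty}$ contains both $\crit(E)$ and $\eps(E)$. By (T2), it is disjoint from the interval $[\crit(G),\eps(G))$. If $G=E$, this interval contains $\crit(E)$. Otherwise $G$ is used after $E$, and
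\[\crit(G)<\eps(E^{\tX_Q}_{\alpha'})\leq\eps(E)<\eps(G),\]
so it contains $\eps(E)$. Either way we have a contradiction.
\end{proof}

\begin{lma}\label{hulls}
Let $\mathfrak A$ be a wellordered structure in a countable language. Every countable structure that embeds elementarily into $j(\mathfrak A)$ embeds elementarily into $\mathfrak A$.
\end{lma}

\begin{proof}
We may assume the countable structure has universe $\omega$, so that $j$ fixes it. Then $j$ sends the tree of finite attempts to embed it into $\mathfrak A$ to the corresponding tree for $j(\mathfrak A)$. If the first tree has no infinite branch, it has a rank function, whose image under $j$ ranks the second.
\end{proof}

\begin{thm}\label{limit}
Suppose $j(o(M))<\Theta$. Then there is a non-dropping normal tree $\tT$ on $M$ by $\Sigma_M^+$ with last model $j(M)$ such that $i^\tT=j\res M$.
\end{thm}

\begin{proof}
Let $N=j(M)$. Each $Q\in\F$ is fixed pointwise by $j$, so $j(\tS_Q)$ is a non-dropping normal tree on $Q$ with last model $N$ and iteration map $j\circ\pi_Q$. By Lemma \ref{hulls}, its countable hulls are countable hulls of $\tS_Q$. So it is by $\Sigma_Q^+$.

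We build $\tT$ by recursion. We maintain that if $F$ has been used, then $\lh(F)<o(N)$ and all later models agree with $N$ up to and including $\lh(F)$. At limit stages we follow $\Sigma_M^+$, which is defined by Theorem \ref{Minfty}(1).

Suppose the tree built so far has last model $R\neq N$, and let $\tX_Q$ be its normalizations as above. Apply (T4) to $\tX_Q$ and $j(\tS_Q)$. The least disagreement between $R$ and $N$ is an extender $E$ on the sequence of just one of them, and $E$ is used in the tree leading to the other. Neither $E$ nor the model that carries it depends on $Q$. Also, $E$ is longer than all extenders used so far, so by Lemma \ref{escape} some $\tX_Q$ does not use $E$. Therefore $E$ is on the sequence of $R$, and $N$ is passive at $\lh(E)<o(N)$. We use $E$ next. By (T1), this maintains our hypothesis.

The lengths increase and stay below $o(N)$, so we reach a tree $\tT$ with last model $N$. By (T4), $X(\tS_Q,\tT)=j(\tS_Q)$ for every $Q$. Hence $\tT$ is non-dropping and $i^\tT\circ\pi_Q=j\circ\pi_Q$. The ranges of the $\pi_Q$ cover $M$, so $i^\tT=j\res M$.
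\end{proof}

\subsection{$\AD_\R+V=L(P(\R))+\HPC$}\label{ADR}

It remains to pass from $M_\infty$ to $\HOD$ and to compute the length of the tree. The next three lemmas hold in both of our contexts. In them, $H$ is the premouse with universe $V_\Theta\cap\HOD$, and $H^j=\bigcup_{\beta<\Theta}j(H|\beta)$.

\begin{lma}\label{cover}
If $S\subseteq\HOD$ is a surjective image of $\R$, then $S\subseteq C$ for some $C\in\HOD$ whose cardinality in $\HOD$ is less than $\Theta$.
\end{lma}

\begin{proof}
Since $V=L(P(\R))$, some surjection $\R\to S$ has the form $\Phi(A)$, where $\Phi$ is an ordinal definable function and $A\subseteq\R$. Consider the sets $B$ of Wadge rank at most that of $A$ for which $\Phi(B)$ is a function from $\R$ into $\HOD$. The union $C$ of the ranges of these functions is ordinal definable and is a surjective image of $\R$.
\end{proof}

\begin{lma}\label{lift}
Let $\tT$ be a normal tree of limit length on $H$, with a non-dropping cofinal branch $b$ such that $M_b^\tT=H^j$ and $i_b^\tT=j\res H$. Regarded as a tree on $\HOD$, $\tT$ has wellfounded models, $M_b^\tT=j(\HOD)$, and $i_b^\tT=j\res\HOD$.
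\end{lma}

\begin{proof}
Models that come after a drop are unchanged. Each other model is the ultrapower of $\HOD$ by the extender of the corresponding branch embedding $i$. Its elements have the form $i(f)(a)$, where $f\in\HOD$ is a function on some $\beta<\Theta$ and $a<i(\beta)$.

For the branch $b$, the map $i(f)(a)\mapsto j(f)(a)$ is elementary into $j(\HOD)$, since $i$ and $j$ agree on $H$. To see that it is onto, let $g:I\to\HOD$. Lemma \ref{cover} gives an injection $f\in\HOD$, defined on some $\beta<\Theta$, whose range includes that of $g$. Then $[g]_U=j(f)([f^{-1}\circ g]_U)$.

For a node $\xi$ of $\tT$, a single $\beta$ serves for all elements: take any $\beta<\Theta$ with $i(\beta)>\lh(E_\xi^\tT)$. Suppose the $i(f_n)(a_n)$ form a descending sequence of ordinals. By Lemma \ref{cover}, the ranges of the $f_n$ are included in a set of ordinals $C\in\HOD$ of order type less than $\Theta$. Composing the $f_n$ with the collapse of $C$ gives functions in $H$. These yield a descending sequence in the original model $M_\xi^\tT$, which is impossible.
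\end{proof}

\begin{lma}\label{length}
Suppose $U$ is nontrivial and $j\res H$ is the embedding along a non-dropping branch of a normal tree on $H$. Then the branch has order type at least $\Theta$, and the tree is not based on a proper initial segment of $H$.
\end{lma}

\begin{proof}
The critical point $\kappa$ of $j$ is a regular cardinal below $\Theta$, and $j$ is discontinuous at every ordinal of cofinality $\kappa$. For cofinally many cardinals $\delta<\Theta$, the $\kappa$-club filter on $\delta$ is a normal measure \cite{KKMW,Kleinberg}. It restricts to a normal measure in $\HOD$, so there are $\delta$ many ordinals $\rho<\delta$ of cofinality $\kappa$ that are regular in $\HOD$. A branch embedding is discontinuous at a regular cardinal $\rho$ only if the image of $\rho$ at some node is the critical point of the next extender on the branch. Distinct $\rho$ give distinct nodes, and both conclusions follow.
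\end{proof}

We can now prove the main theorem of \cite{GSS}.

\begin{thm}\label{main}
Assume $\AD_\R+V=L(P(\R))+\HPC$, and let $U$ be a nonprincipal ultrafilter on an ordinal. There is an ordinal definable normal tree $\tT$ of length $\Theta$ on $\HOD$ by $\Sigma_\HOD$ with a unique cofinal branch $b$. This branch does not drop, $M_b^\tT=i_U(\HOD)$, and $i_b^\tT=i_U\res\HOD$.
\end{thm}

\begin{proof}
Fix the sequence from Theorem \ref{hodADR}. Theorem \ref{limit} gives a non-dropping normal tree $\tT_\alpha$ on $H_\alpha$ by $\Sigma_\alpha$ with last model $j(H_\alpha)$ and iteration map $j\res H_\alpha$.

Let $\alpha<\beta$, and regard $\tT_\alpha$ as a tree on $H_\beta$. It is by $\Sigma_\beta$, and its last model has $j(H_\alpha)$ as a strong cutpoint initial segment. In particular, that model agrees with $j(H_\beta)$ below $j(o(H_\alpha))$. By (T4), $\tT_\beta$ extends $\tT_\alpha$, and its remaining extenders have length at least $j(o(H_\alpha))$. As this ordinal is a strong cutpoint, their critical points are also at least $j(o(H_\alpha))$. So every later node of $\tT_\beta$ lies above the last node of $\tT_\alpha$ in the tree order.

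Let $\tT=\bigcup_\alpha\tT_\alpha$, regarded as a tree on $H$, and let $b$ be the union of the main branches. Then $b$ does not drop, $M_b^\tT=H^j$, and $i_b^\tT=j\res H$. By Lemma \ref{length}, $\tT$ is not any one of the $\tT_\alpha$, so it has limit length and is by $\Sigma_\HOD$. Every cofinal branch passes through the last node of each $\tT_\alpha$, and hence is $b$. Lemma \ref{lift} gives $M_b^\tT=j(\HOD)$ and $i_b^\tT=j\res\HOD$ when $\tT$ is regarded as a tree on $\HOD$.

Each $\tT_\alpha$ has length less than $\Theta$, so $\lh(\tT)=\Theta$ by Lemma \ref{length}. Finally, $\tT_\alpha$ is determined by $\Sigma_\alpha$ and $j(H_\alpha)$, and $U$ is ordinal definable. So $\tT$ is ordinal definable.
\end{proof}

For an ultrafilter that is not on an ordinal, we do not know that $j[\Theta]\subseteq\Theta$, so we need another source of branches. The following fact about normalization supplies them.

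\begin{prp}[{Steel \cite[\S6.6]{book}, Schlutzenberg; see \cite{Farmer,fullnorm}}]\label{branches}
Let $\langle\tS,\tT\rangle$ be a stack of normal trees in which $\tT$ has limit length. Let $\tY_\xi=X(\tS,\tT\res\xi+1)$, let $\alpha_\xi$ be the first node of $\tY_\xi$ whose model has $E_\xi^\tT$ on its sequence, and let $\tY=\bigcup_\xi\tY_\xi\res\alpha_\xi+1$. For each cofinal wellfounded branch $b$ of $\tY$, there is a unique cofinal branch $c$ of $\tT$ such that $X(\tS,\tT^\frown c)$ begins with $\tY^\frown b$.
\end{prp}

\begin{thm}\label{general}
Assume $\AD_\R+V=L(P(\R))+\HPC$. Let $U$ be a nontrivial ultrafilter on a set $I\leq^*\R$ whose ultrapower of the ordinals is wellfounded. There is a normal tree $\tT$ of limit length on $\HOD$ by $\Sigma_\HOD$ with a unique cofinal branch $b$. This branch does not drop, $M_b^\tT=i_U(\HOD)$, and $i_b^\tT=i_U\res\HOD$.
\end{thm}

\begin{proof}
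We first remove the hypothesis $j(o(M))<\Theta$ from Theorem \ref{limit}. It was used only to find branches. Let $\tT$ be the tree built up to a limit stage, and form $\tY_\xi$ and $\tY$ from $\langle\tS_P,\tT\rangle$ as in Proposition \ref{branches}. At stage $\xi$ we saw that $\tY_\xi$ agrees with $j(\tS_P)$ up to a node at which $j(\tS_P)$ uses $E_\xi^\tT$. So $\tY$ is an initial segment of $j(\tS_P)$. Let $b$ be the branch of $\tY$ chosen in $j(\tS_P)$, and let $c$ be the corresponding branch of $\tT$.

Take a countable hull of all these objects, and denote collapses by bars. Then $\bar b=\Sigma(\bar\tY)$. The branch $\bar c$ corresponds to $\bar b$ by elementarity. So does the branch of $\bar\tT$ chosen by $\Sigma$, since normalizations of stacks by $\Sigma$ are by $\Sigma$. By uniqueness these two branches are equal. Thus $\tT^\frown c$ is by $\Sigma_M^+$, and the construction continues.

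Next, clause (3) of Theorem \ref{hodADR} holds for trees of any length. This is because every countable hull factors through a hull of size less than $\Theta$ that leaves $H_\beta$, and the trees leading to $H_\alpha$ and $H_\beta$, unchanged. The proof of Theorem \ref{main}, without its last paragraph, now applies.
\end{proof}

\subsection{$V=L(\R)$}\label{secLR}

In $L(\R)$, the premouse $H$ is not the direct limit of a single mouse pair, so we argue by reflection. We will need to recognize the tree from Theorem \ref{limit} without using the strategy. Say that a normal tree $\tV$ is \emph{guided by $N$} if for each of its extenders $E=E_\xi^\tV$, $\lh(E)$ is a cardinal of $N$ and $M_\xi^\tV||\lh(E)=N|\lh(E)$. By (T1), every normal tree with last model $N$ is guided by $N$.

\begin{lma}\label{guided}
Let $N\models\ZFC$ have no Woodin cardinals, and let $\tV$ be guided by $N$.
\begin{enumerate}
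\item If $\lambda$ is a limit and $\lambda+1<\lh(\tV)$, then the Q-structure of $[0,\lambda)_\tV$ exists and is a proper initial segment of $N$.
\item If $\tV'$ is a tree on the same premouse guided by $N$, then $\tV\res\xi+2=\tV'\res\xi+2$ whenever both trees have length at least $\xi+2$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $\delta=\delta(\tV\res\lambda)$. Since $\lh(E_\lambda^\tV)$ is a cardinal of $N$ above $\delta$, the models $M_\lambda^\tV$ and $N$ agree below $(\delta^+)^N$. As $\delta$ is not Woodin in $N$, this gives (1).

For (2), consider the first difference. If it were a choice of branch, both branch models would include $P(\delta)^N$, and $\delta$ would be Woodin in $N$ by the Martin--Steel theorem on distinct cofinal branches \cite{MartinSteel}. If it were a choice of extender, the shorter extender would be on the sequence of $N$, although $N$ is passive at its length.
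\end{proof}

\begin{thm}\label{LR}
Assume $\AD+V=L(\R)$, and let $U$ be a nonprincipal ultrafilter on an ordinal. There is an ordinal definable normal tree $\tT$ of length $\Theta$ on $\HOD$, based on $\HOD|\Theta$ and by the short tree strategy, with a unique cofinal branch $b$. This branch does not drop, $M_b^\tT=i_U(\HOD)$, and $i_b^\tT=i_U\res\HOD$.
\end{thm}

\begin{proof}
Let $\psi$ be the sentence: for every ultrafilter $U$ on an ordinal, with $j=i_U$, there is a non-dropping normal tree on $H$ with last model $H^j$ and iteration map $j\res H$. We first prove $\psi$.

Suppose it fails, and apply Theorem \ref{hodLR} to $\neg\psi$. We get $W$ and $(P,\Sigma)$ such that $M=H^W$ is $M_\infty(P,\Sigma)$. Let $\theta=\Theta^W$, and let $U\in W$ be a counterexample to $\psi$ in $W$. By the Coding Lemma, $W$ contains every bounded subset of $\theta$. So $U$ is an ultrafilter in $V$, and $W$ correctly computes $j\res M$ and the premouse $N=\bigcup_{\beta<\theta}j(M|\beta)$, which has height $\theta$. Since $\pi_P$ is cofinal, $\theta$ has cofinality $\omega$ in $V$, and so $N=j(M)$.

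Let $\tV$ be the tree from $M$ to $N$ given by Theorem \ref{limit}. We reach a contradiction by showing that $\tV\in W$. If $\xi+1<\lh(\tV)$, then $\tV\res\xi+2$ is determined by $M$, its tree order, and the lengths of its extenders. The last two are coded by a bounded subset of $\theta$, so $\tV\res\xi+2\in W$. We may therefore assume $\lh(\tV)=\lambda+1$ for a limit $\lambda$. By Lemma \ref{guided}(2), $\tV\res\lambda$ is definable over $W$ from $M$, $N$, and $\lambda$. By (T3), the main branch is definable from $\tV\res\lambda$, $N$, and $j\res M$. So $\tV\in W$, and $\psi$ is proved.

Now let $U$ be as in the theorem. Since $\Theta$ is regular, $H^j=j(H)$, and this premouse has height $\Theta$. The tree given by $\psi$ uses extenders of length less than $\Theta$. By Lemma \ref{length}, it therefore has the form $\tT^\frown b$ with $\lh(\tT)=\Theta$. Any two cofinal branches of $\tT$ are club in $\Theta$, so they meet cofinally and are equal. As $\tT$ is guided by $j(H)$, it is ordinal definable by Lemma \ref{guided}(2). Its Q-structures are proper initial segments of $j(H)$ by Lemma \ref{guided}(1), so they are countably iterable by Lemma \ref{hulls} and Theorem \ref{hodLR}. Hence $\tT$ is by the short tree strategy. Lemma \ref{lift} completes the proof.
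\end{proof}

\end{document}
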